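# From weak to exponential vacancy localization in the dimer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a single vacancy in the close-packed dimer model on a square lattice with diagonal bonds of fugacity $t$. This is the square lattice at $t=0$ and the triangular lattice at $t=1$. We prove that the probability that dimer slides give the vacancy access to at least $n$ sites lies between two expressions of the form $\mathrm{const}\cdot n^{-1/8}\exp(-\mathrm{const}\cdot t^2n)$, uniformly in $n$ and in $0\le t\le1$. At $t=0$ this establishes the weak localization exponents of Bouttier, Bowick, Guitter and Jeng, the size exponent in its integrated form. At $t=1$ it proves their conjecture of exponential localization on the triangular lattice. In between, the mean size of the accessible domain is of order $t^{-7/4}$. We also show that for every $t>0$ the decay rate is strictly smaller than the entropy mismatch between dimers and spanning trees.

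## 1. Introduction

### 1.1. The problem

A dimer covering with one empty site can evolve by slides: a dimer pointing at the vacancy moves into it along its own axis. The sites that the vacancy can reach form its *accessible domain*, whose size we call $s$.

Bouttier, Bowick, Guitter and Jeng [1] described this domain on the square lattice as the tree component of a *spanning web*. From exact enumerations and scaling arguments they obtained a decay $L^{-1/4}$ for the probability of reaching the boundary of a grid of size $L$, and a size distribution $p(s)\simeq s^{-9/8}$. Their value of $p(1)$ was later derived by Poghosyan, Priezzhev and Ruelle [2].

For the triangular lattice, Ref. [1] conjectured exponential decay, at a rate governed by the entropy mismatch between dimers and spanning trees. Jeng et al. [3] observed a decay close to $e^{-0.064s}$ in simulations and supported it by a Cayley tree approximation. To our knowledge it has not been proved, and the crossover between the two lattices has not been analyzed.

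We treat both lattices together, using the interpolation of Fendley, Moessner and Sondhi [4]. Horizontal and vertical dimers have weight $1$, and dimers in the direction $(1,1)$ have weight $t\in[0,1]$. The grid is $\{-2L-1,\dots,2L+1\}^2$, with the vacancy at the origin $o$. The vacancy only visits sites of the form $2x$, which we label by $x\in\mathbb Z^2$.

Let $\mathcal T$ be the set of accessible labels, so that $s=|\mathcal T|$. Let $\|\cdot\|$ be the maximum norm, and let $A_r$ be the event that $\mathcal T$ contains a point of norm $r$. We shall see that the law of $\mathcal T$ has a limit $\mathbb P$ as $L\to\infty$.

### 1.2. Outline and summary of results

Throughout, $c$ and $C$ are positive constants that may change from line to line and **do not depend on $t$**. We write $\asymp$ for equality up to such factors.

Our main result is that, for all $0\le t\le1$ and $n\ge1$,
$$c\,n^{-1/8}e^{-Ct^2n}\le \mathbb P(s\ge n)\le C\,n^{-1/8}e^{-ct^2n},\tag{1}$$
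and, for every $w$ with $\|w\|=r\ge1$,
$$c\,r^{-1/4}e^{-Ctr}\le \mathbb P(w\in\mathcal T)\le\mathbb P(A_r)\le C\,r^{-1/4}e^{-ctr}.\tag{2}$$
Any positive diagonal fugacity therefore destroys weak localization, and the localization length is of order $1/t$. Summing (1) gives, for $t>0$ and fixed $q>1/8$,
$$\langle s^q\rangle\asymp t^{1/4-2q},\qquad\text{in particular}\qquad \langle s\rangle\asymp t^{-7/4}.\tag{3}$$
At $t=0$, (1) and (2) also hold for the limit of the $(4L+1)\times(4L+1)$ grids of Ref. [1], and the delocalization probability of these grids is $\asymp L^{-1/4}$.

To discuss the decay rate, set
$$\sigma_\pm=\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{dk\,dl}{4\pi^2}\,\ln\!\big[4-2\cos k-2\cos l+2t^2(1\pm\cos(k+l))\big].$$
Here $\sigma_+$ is the dimer free energy per four sites [4], and $\sigma_-$ is the free energy per vertex of spanning trees with diagonal weight $t^2$. We prove that, for every $0<t\le1$,
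$$\limsup_{n\to\infty}\,-\frac1n\ln\mathbb P(s\ge n)<\sigma_+-\sigma_-.\tag{4}$$

In Sect. 2 we extend spanning webs to $t>0$ and express their probabilities through a signed Laplacian. Sect. 3 contains the finite size estimates. The exponent $1/4$ enters there through a theorem of Beneš, Lawler and Viklund [5] on random walk loops of odd winding, which refines work of Kenyon and of Lawler [6]. Sect. 4 proves (1), (2) and (4). Appendix A supplies three elementary heat trace bounds.

Exponential decay of connections in cycle-rooted forests was proved by Constantin [7] for cycle weights that can be sampled by Wilson's algorithm. That method needs a weight at most $1$ per oriented cycle, whereas dimers give a weight $2$.

## 2. Vacancy among axial and diagonal dimers: graph-theoretic treatment

### 2.1. Web formulation

The labels form a plane triangulation $\mathbb T$, with axis edges and diagonal edges. Let $\Lambda_r=\{\|x\|\le r\}$, and let $E_r$ be the set of edges with both ends in $\Lambda_r$. We call $\{\|x\|=r\}$ the *ring* $r$, and the ring $L+1$ the *perimeter*.

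Draw $\mathbb T$ at twice the scale on top of the dimer grid. The sites of the grid are the vertices of $\Lambda_L$ and the midpoints of the *inner* edges, namely those strictly enclosed by the perimeter apart from their ends. Each bond of the grid is either half of an edge, or joins the midpoints of two sides of a triangle.

As in Temperley's construction [8, 1], the dimer covering a vertex $x\in\Lambda_L\setminus\{o\}$ selects an edge, which we orient away from $x$. Let $F$ be the set of selected edges, without orientations. Call $o$ and the perimeter vertices *sinks*. Each component of $F$ is either a tree with exactly one sink, or has no sink and exactly one cycle. A slide reverses an arrow pointing at the vacancy and leaves $F$ unchanged. Hence $\mathcal T$ is the component of $o$ in $F$.

We claim that *the possible sets $F$ are those in which every cycle satisfies*
$$\#\{\text{diagonal edges of the cycle}\}+\mathbf 1\{\text{the cycle surrounds }o\}\ \text{ is odd},\tag{5}$$
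*and that such a set, with $k$ cycles, has probability proportional to*
$$4^k\prod_{e\in F}c_e,\qquad c_e=1\text{ on axis edges},\quad c_e=t^2\text{ on diagonals}.\tag{6}$$

It suffices to treat $t>0$, the case $t=0$ following by continuity. Given $F$, there are $2^k$ choices of arrows. It remains to match the midpoints of the inner edges not in $F$.

Let $H$ be the graph whose vertices are the triangles and whose edges are dual to these unused edges. Orient each edge of $H$ toward the triangle in which its midpoint is matched. Since degrees in $H$ are at most three, matchings correspond bijectively to orientations with all in-degrees even. This is the arrow representation of kagome dimers [9].

A connected graph with $e$ edges and $v$ vertices has $2^{e-v+1}$ such orientations if $e$ is even, and none otherwise, because its incidence matrix has rank $v-1$ modulo $2$. The components of $H$ are the $k+1$ bounded faces of the union of $F$ and the perimeter. The total numbers of edges and vertices of $H$ do not depend on $F$. So there are $\mathrm{const}\cdot2^k$ matchings if every face contains an even number of unused midpoints, and none otherwise.

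Proceeding outward from the innermost faces, this condition says that every cycle, and the perimeter, strictly encloses an even number of non-vacant sites. For the perimeter this is automatic. A cycle of $\ell$ edges has even area on the dimer grid and passes through $2\ell$ sites. By Pick's theorem it encloses a number of sites congruent to $\ell+1$ modulo $2$. Every cycle has an even number of axis edges, so the condition is (5).

Finally, put $a_e=\sqrt{c_e}$. A dimer on half of $e$ has weight $a_e$. A dimer joining the midpoints of $e$ and $e'$ is parallel to the third side of their triangle, so it has weight $t/(a_ea_{e'})$. The number of dimers of this second kind is fixed. The total weight is thus proportional to $\prod_{e\in F}a_e\prod_{e\notin F}a_e^{-1}$, and hence to $\prod_{e\in F}c_e$. This proves (6).

### 2.2. Determinant formulae

Fix a point $z$ inside a triangle with corner $o$, and a half-line from $z$ that avoids all vertices, which we call the seam. Set $\omega_e=-1$ if $e$ is diagonal or crosses the seam, but not both. Set $\omega_e=1$ otherwise. A closed walk is *frustrated* if the product of $\omega$ along it is $-1$. For a cycle avoiding $o$, this is condition (5).

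A *network* is a finite subgraph of $\mathbb T$ with a set of sinks, in which every vertex is connected to some sink. Let $U$ be its set of non-sink vertices. A *web* is a spanning subgraph whose components are trees with one sink, or sink-free components with a single, frustrated, cycle. It has weight (6).

Let $\Delta^\omega$ be the matrix on $U$ of the quadratic form
$$\mathcal E^\omega(f)=\sum_{e=xy}c_e\,\big(f(x)-\omega_ef(y)\big)^2,\qquad f=0\text{ on the sinks}.$$
Let $\Delta$ and $\mathcal E$ be the same objects with all signs $+1$. A subscript on a matrix denotes a principal submatrix.

Write $\Delta^\omega=B^{\mathsf T}B$, where $Bf(xy)=\sqrt{c_e}\,(f(x)-\omega_ef(y))$. The squared maximal minors of $B$ are the weights of the webs, so the partition function is $\det\Delta^\omega$ [10].

A *rooted forest* is a subgraph each of whose components is a tree with one sink. Conditioning a web to contain a rooted forest $T$ turns the vertices of $T$ into sinks. With $c(T)=\prod_{e\in T}c_e$, Jacobi's identity therefore gives
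$$P(T\subset F)=c(T)\,\frac{\det\Delta^\omega_{U\setminus T}}{\det\Delta^\omega}=c(T)\det\big[(\Delta^\omega)^{-1}\big]_{T\cap U}.\tag{7}$$
The same formula with $\Delta$ holds for the law $P^+$ of the ordinary weighted spanning forest rooted at the sinks.

Give a closed walk $x_0,\dots,x_n=x_0$ in $U$ the mass $m=\frac1n\prod_{i=1}^n c_{x_{i-1}x_i}/\Delta(x_i,x_i)$. Expanding the logarithm of the determinants gives, for $D\subset U$,
$$\ln\det\Delta^\omega_D-\ln\det\Delta_D=2m(\text{frustrated loops in }D).\tag{8}$$
It follows that
$$P(T\subset F)=P^+(T\subset F)\,e^{-\mu(T)},\qquad \mu(T)=2m(\text{frustrated loops in $U$ that meet }T).\tag{9}$$

Now fix vertices $w_1,\dots,w_k$. Let $T$ range over some family of rooted forests, each a union of paths from the $w_i$ to the sinks. A rooted spanning forest contains at most one such $T$, so their $P^+$ probabilities sum to at most one. Hence
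$$P(F\text{ contains a member of the family})\le\max_T e^{-\mu(T)}.\tag{10}$$

### 2.3. Boundary conditions and correlation inequalities

The dimer model is the *wired* network, with law $P^{\rm w}_L$. It consists of the edges with an end in $\Lambda_L$, and its sinks are $o$ and the perimeter. We also use the *free* network, with law $P^{\rm f}_L$, edge set $E_L$ and sole sink $o$. At $t=0$, $P^{\rm f}_L$ is the spanning web measure of Ref. [1].

The law of a web is the determinantal measure associated with the image of $B$. We use two theorems of Lyons [11, Theorems 6.2 and 6.5] on such measures:

* If one subspace contains another, its measure gives larger probability to every increasing event.
* Increasing events depending on disjoint sets of edges are negatively correlated. By induction, the probability that several such events all fail is at most the product of their failure probabilities.

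The wired subspaces increase with $L$, so $P^{\rm w}_L$ increases to a limit $\mathbb P$. Each wired subspace is also contained in all sufficiently large free ones. For $L\ge r$, both the wired and the free subspace lie in the direct sum of the free subspace of $\Lambda_r$ and all functions on the remaining edges. So every increasing event $A$ depending on $E_r$ satisfies
$$P^{\rm w}_L(A)\le\mathbb P(A)\le P^{\rm f}_L(A)\le P^{\rm f}_r(A),\qquad L\ge r.\tag{11}$$

Let $\mathcal T_r$ be the component of $o$ in $F\cap E_r$. The event $A_r$ is determined by $\mathcal T_r$, and $s\ge n$ is equivalent to $|\mathcal T_n|\ge n$. Both events are thus local and increasing. The upper bounds below show that $\mathcal T$ is finite under $\mathbb P$, so its law does converge.

## 3. Finite size analysis

### 3.1. Comparison with a killed walk

Let $\Delta^\square$ be the Laplacian of the square lattice. The operator $M=\Delta^\square+4t^2$ describes a simple random walk killed at rate $4t^2$. Let $M^\omega$ be its signed version. We need four known facts.

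**(a)** Let $j_D$ be the simple random walk mass of the loops in $D$ with odd winding number about $z$. For finite simply connected $D\ni o$ of conformal radius $r_D$, Theorem 1.4 of [5] states that $e^{2j_D}=c_1r_D^{1/4}\big(1+O(r_D^{-a})\big)$ for some $c_1,a>0$. In particular $e^{2j_{\Lambda_r}}\asymp r^{1/4}$.

**(b)** If $\rho\ge1$ is an integer with $t\rho\le4$, then $(M_{\Lambda_{2\rho}})^{-1}(x,y)\ge c$ for all $x,y\in\Lambda_\rho$. This follows by integrating the standard lower bound $c/\rho^2$ on the Dirichlet heat kernel over the times between $\rho^2$ and $2\rho^2$.

**(c)** If $t\rho\le1$, then with probability at least $c$ the killed walk from $x$ makes a circuit around $x+\Lambda_\rho$ before leaving $x+\Lambda_{3\rho}$. This follows from the invariance principle. Since $\mathbb T$ is planar, the walk then hits every connected subgraph of $\mathbb T$ joining $x+\Lambda_\rho$ to the complement of $x+\Lambda_{3\rho}$.

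**(d)** Loop erasure [12, Ch. 9] gives $\sum_\gamma\det[(M_D)^{-1}]_\gamma=(M_D)^{-1}(x,y)$, summed over self-avoiding axis paths from $x$ to $y$ in $D$. Consequently, for $S\subset D$, the sum of $\det[(M_{D\setminus S})^{-1}]_{\gamma\setminus S}$ over such paths from $x$, stopped on reaching $S$, is the probability that the killed walk hits $S$ before leaving $D$.

Each vertex lies on two diagonals, and $(f(x)\pm f(y))^2\le2f(x)^2+2f(y)^2$. Hence $\Delta^\omega_D\le M^\omega_D$ for $D\subset U$. For any positive definite matrix $K$ we also have $(K^{-1})_D\ge(K_D)^{-1}$. Combining these with (8) for the killed walk, we get for $\gamma\subset D$
$$\det\big[(\Delta^\omega)^{-1}\big]_\gamma\ge\det\big[(M^\omega_D)^{-1}\big]_\gamma\ge e^{-2j_D}\det\big[(M_D)^{-1}\big]_\gamma.\tag{12}$$
This has two consequences, valid in both the wired and the free network.

*First, if $\|w\|=r\ge1$, $tr\le4$ and $L\ge2r$, then*
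$$P(w\in\mathcal T)\ge c\,r^{-1/4}.\tag{13}$$

To prove this, let $G$ be the inverse of the signed Laplacian in which $o$ is not a sink. For an axis path $\gamma$ from $w$ to $o$, (7) reads $P(\gamma\subset F)=\det G_\gamma/G(o,o)$. The unit square around $z$ is a frustrated cycle through $o$. Telescoping along it gives $f(o)^2\le\mathcal E^\omega(f)$ for every $f$, so $G(o,o)\le1$. Now apply (12) to $G$ with $D=\Lambda_{2r}$, sum over $\gamma$ using (d), and use (a) and (b).

*Second, let $T\ni o$ be a tree with $P(T\subset F)>0$. Let $\rho\ge1$ be an integer with $t\rho\le1$, and let $x$ be within distance $\rho$ of $T$. Suppose that $Q=x+\Lambda_{3\rho}$ lies in $\Lambda_L$ and does not contain $o$. Then*
$$P\big(x\text{ is joined to $T$ by edges of $F$ inside }Q\ \big|\ T\subset F\big)\ge c.\tag{14}$$

Indeed, make $T$ a set of sinks and apply (7) and (12), with $D=Q\setminus T$, to the axis paths from $x$ to $T$ in $Q$. No loop in $Q$ winds about $z$, so $j_D=0$. Summing over the paths, (d) and (c) give (14).

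### 3.2. Probability of reaching a given site

We now prove the matching upper bound: *if $tL\le1$ and $L/2\le\|w\|\le L$, then*
$$P^{\rm f}_L(w\in\mathcal T)\le C\,L^{-1/4}.\tag{15}$$

We may assume $L\ge3$. By (10), it suffices to show that $\mu(\gamma)\ge\frac14\ln L-C$ for every self-avoiding path $\gamma$ from $w$ to $o$, diagonal steps allowed.

In this subsection $\Delta$ and $\Delta^\omega$ act on all of $V=\Lambda_L$, including $o$. Then
$$e^{\mu(\gamma)}=\frac{\det\Delta^\omega_{V\setminus o}}{\det\Delta_{V\setminus o}}\cdot\frac{\det\Delta_{V\setminus\gamma}}{\det\Delta^\omega_{V\setminus\gamma}}.$$
By the matrix-tree theorem, $\det\Delta_{V\setminus o}$ is the product of the nonzero eigenvalues of $\Delta$, divided by $|V|$. Moreover
$$\det\Delta^\omega_{V\setminus o}=(\Delta^\omega)^{-1}(o,o)\,\det\Delta^\omega\ge\tfrac16\det\Delta^\omega,$$
because $\Delta^\omega(o,o)\le6$. Applying $\ln\lambda=\int_0^\infty(e^{-u}-e^{-\lambda u})\,du/u$ to all nonzero eigenvalues, we obtain
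$$\mu(\gamma)\ge\ln\frac{|V|}6+\int_0^\infty\big(\Phi(u)-1+e^{-u}\big)\frac{du}u,\tag{16}$$
where
$$\Phi(u)=\operatorname{tr}e^{-u\Delta}-\operatorname{tr}e^{-u\Delta^\omega}-\operatorname{tr}e^{-u\Delta_{V\setminus\gamma}}+\operatorname{tr}e^{-u\Delta^\omega_{V\setminus\gamma}}.$$
Consider the continuous-time walk with jump rates $c_e$. Then $\Phi(u)$ is twice the probability, summed over starting points, that up to time $u$ it traces a frustrated closed loop meeting $\gamma$.

For $u\ge L^2$ we use $\operatorname{tr}e^{-u\Delta}\ge1$ and the bound (A.1) of Appendix A. They give $\Phi(u)-1\ge-Ce^{-cu/L^2}$, so this range contributes at least $-C$ to (16).

For $u\le L^2$, the terms $-1+e^{-u}$ contribute $-2\ln L+O(1)$, which cancels $\ln|V|$. Therefore
$$\mu(\gamma)\ge\int_0^{L^2}\Phi(u)\frac{du}u-C.$$

Let $r=\lceil L/2\rceil-1$. Let $J(u)$ be the probability, summed over starting points, that the continuous-time square lattice walk traces up to time $u$ a closed loop in $\Lambda_r$ with odd winding about $z$. Such a loop is frustrated. It also meets $\gamma$, since otherwise its winding about $z$ would equal its winding about $w$, which is zero.

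In $\Lambda_r$, diagonal jumps occur at total rate $2t^2$. Hence $\Phi(u)\ge2e^{-2t^2u}J(u)$. By (8) and the integral formula for the logarithm, $\int_0^\infty J(u)\,du/u=j_{\Lambda_r}$. The bounds (A.2) and (A.3) then give
$$\int_0^{L^2}e^{-2t^2u}J(u)\frac{du}u\ge j_{\Lambda_r}-2t^2L^2-C.$$
By (a), $\mu(\gamma)\ge\frac14\ln L-C$. This proves (15).

### 3.3. Delocalization probability

A union bound over a ring would lose a factor $r$ in passing from one site to the event $A_r$. We avoid this loss with successively finer nets, in the spirit of Schramm's finiteness theorem for spanning trees [13].

*In the wired or free network with $L\ge r\ge1$, and with $\rho=\min(r,1/t)$,*
$$P(A_r)\le C\,(r/\rho)^2\max_{r/2\le\|w\|\le r}P(w\in\mathcal T_r).\tag{17}$$

Let $2^I$ be the largest power of two not exceeding $\rho$. For $0\le i\le I$ define
$$\rho_i=2^{I-i},\qquad b_i=r\big(1-2^{-1-i/2}\big),\qquad N_i=\{x\in\rho_i\mathbb Z^2:\ b_i\le\|x\|\le r\}.$$
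Then $|N_i|\le C\,4^i(r/\rho)^2$, and $N_I$ contains the ring $r$. So on $A_r$ there is a first index $i$ for which $\mathcal T_r$ meets $N_i$.

Fix $i\ge1$ and $w\in N_i$. Condition on $w\in\mathcal T_r$ and on its path $\gamma$ to $o$, which is the same as conditioning on $\gamma\subset F$. This path crosses the annulus $b_{i-1}\le\|x\|\le b_i$, whose width is at least $2^{i/2}\rho_{i-1}/10$.

Take points of $\gamma$ on rings spaced $10\rho_{i-1}$ apart, and round them to $\rho_{i-1}\mathbb Z^2$. We obtain at least $c\,2^{i/2}-C$ points $x\in N_{i-1}$, each within $\rho_{i-1}$ of $\gamma$, whose boxes $x+\Lambda_{3\rho_{i-1}}$ are disjoint and lie in the annulus.

By (14), each of these points is joined to $\gamma$ inside its box with probability at least $c$. These events are increasing and depend on disjoint sets of edges. By Sect. 2.3, the conditional probability that $\mathcal T_r$ misses $N_{i-1}$ is at most $Ce^{-c2^{i/2}}$. Summing over $w$ and $i$, including $i=0$, proves (17), since $\sum_i4^ie^{-c2^{i/2}}$ converges.

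Applying (17) and (15) to the free network with $L=r$, and then using (11), we get
$$\mathbb P(A_r)\le P^{\rm f}_r(A_r)\le C\,r^{-1/4}\qquad\text{for }tr\le1.\tag{18}$$
At $t=0$, the delocalization probability of Ref. [1] is $P^{\rm f}_L(A_L)$. By (11), (13) and (18), it is $\asymp L^{-1/4}$.

## 4. Asymptotic size distribution

### 4.1. The cost of a long tree

Let $t>0$ and $\rho=\lfloor1/t\rfloor$. We show that *for $n\ge\rho$, $L\ge n+8\rho$ and $w_1,\dots,w_k\in\Lambda_n$,*
$$P^{\rm w}_L\big(w_1,\dots,w_k\in\mathcal T_n\ \big|\ \mathcal T_\rho\big)\le C^k\sum_{\pi}\exp\Big(-ct\sum_{i=1}^k\|w_{\pi(i)}-w_{\pi(i-1)}\|\Big).\tag{19}$$
Here $\pi$ runs over the permutations of $\{1,\dots,k\}$, and $w_{\pi(0)}=o$.

Conditioning on the tree $\mathcal T_\rho=T_0$ turns its vertices into sinks and deletes the other edges of $E_\rho$ that touch it. We discard any piece thereby cut off from all sinks, since it cannot meet $\mathcal T$. What remains is a network, unchanged outside $\Lambda_\rho$. By (10), we need a lower bound on $\mu(T)$ for each forest $T\subset\Lambda_n$ made of paths from the $w_i$ to $T_0$.

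Choose a maximal set $Z$ of vertices of $T$ outside $\Lambda_{10\rho}$ with mutual distances greater than $16\rho$. The boxes $Q_y=y+\Lambda_{8\rho}$, $y\in Z$, are disjoint, lie in $\Lambda_L$ and avoid $\Lambda_\rho$. In particular, any loop in $Q_y$ with exactly one diagonal step is frustrated.

For $x\in y+\Lambda_\rho$, put $x'=x+(1,1)$. Consider the loops formed by the step from $x'$ to $x$, followed by an axis path from $x$ to $x'$ in $Q_y$ that meets $T$. Cutting this path at its first visit to $T$, we see that their mass is at least
$$t^2\cdot P_x\big(\text{the killed walk hits $T$ before leaving }x+\Lambda_{3\rho}\big)\cdot\min_{x''\in y+\Lambda_{4\rho}}(M_{Q_y})^{-1}(x'',x').$$
This is at least $ct^2$, by (b) and by (c) applied to the connected graph $T\cup T_0$. There are more than $\rho^2$ choices of $x$, and $t\rho\ge1/2$. Each box therefore contributes at least $c$, and
$$\mu(T)\ge c\,|Z|.$$

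Every vertex of $T\cup T_0$ is within $16\rho$ of $Z\cup\{o\}$. Since $T\cup T_0$ is connected, the points of $Z$, the origin and the $w_i$ can be linked into a tree by at most $|Z|+k$ segments of length at most $33\rho$. Walking around this tree from $o$ produces an ordering $\pi$ with
$$\sum_i\|w_{\pi(i)}-w_{\pi(i-1)}\|\le66\rho\,(|Z|+k).$$
This proves (19).

We now sum (19) over the $w_i$, as in the tree-graph bounds of percolation theory [14]. Since $\sum_xe^{-ct\|x\|}\le C/t^2$, the conditional $k$-th moment of $|\mathcal T_n|$ is at most $k!\,(C/t^2)^k$. A conditional exponential moment of $ct^2|\mathcal T_n|$ is therefore at most $2$, and
$$P^{\rm w}_L\big(s\ge n\ \big|\ \mathcal T_\rho\big)\le2e^{-ct^2n}.\tag{20}$$

### 4.2. Upper bounds

For $tr\le2$, the upper bound in (2) follows from (18) and the fact that $A_r$ decreases with $r$. For $t^2n\le9$, the upper bound in (1) follows too, because $s>(2r-1)^2$ implies $A_r$. This covers all cases at $t=0$. By (11), these bounds also hold for the limit of the free networks.

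Now let $t>0$ and $\rho=\lfloor1/t\rfloor$. The event $A_\rho$ is determined by $\mathcal T_\rho$, and has probability at most $Ct^{1/4}$ by (18).

If $tr>2$ and $\|w\|\ge r/2$, then $w\in\mathcal T_r$ implies $A_\rho$. Combine (17) with (19) for $k=1$ and $n=r$, and let $L\to\infty$. This gives
$$\mathbb P(A_r)\le C\,(tr)^2\,t^{1/4}e^{-ctr}=C\,r^{-1/4}(tr)^{9/4}e^{-ctr}.$$

If $t^2n>9$, then $n>|\Lambda_\rho|$, so $s\ge n$ implies $A_\rho$. By (20),
$$\mathbb P(s\ge n)\le C\,t^{1/4}e^{-ct^2n}=C\,n^{-1/8}(t^2n)^{1/8}e^{-ct^2n}.$$
In both cases, halving $c$ absorbs the extra power. The upper bounds in (1) and (2) are proved.

### 4.3. Lower bounds

We work in a large wired network and transfer the bounds to $\mathbb P$, and to the free limit, by (11).

Let $\rho\ge1$ be an integer with $t\rho\le1$. Let $w_0,\dots,w_k$ satisfy $\|w_0\|=4\rho$, $\|w_i\|\ge4\rho$ and $\|w_i-w_{i-1}\|\le\rho$. Apply (13) to $w_0$. Then apply (14) to each $w_i$ in turn, taking for $T$ the union of the paths from the earlier points to $o$. We get
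$$P(w_0,\dots,w_k\in\mathcal T)\ge c\,\rho^{-1/4}e^{-Ck}.\tag{21}$$

For $tr\le4$, the lower bound in (2) is (13). Otherwise take $\rho=\lfloor1/t\rfloor$ and a chain ending at $w$ with $k\le Ctr$. Since $\rho\le r$, (21) gives the bound.

For (1), take $\rho=\lfloor\min(\sqrt n,1/t)\rfloor$ and $w_i=((4+i)\rho,0)$. Condition on the event in (21) and on the union of the paths from the $w_i$ to $o$. Let $R$ be the set of lattice points in $[4\rho,(4+k)\rho]\times[-\rho,\rho]$, so that $|R|\ge2k\rho^2$.

By (14), each point of $R$ belongs to $\mathcal T$ with conditional probability at least some constant $c_0$. The fraction of $R$ that belongs to $\mathcal T$ is at most $1$ and has mean at least $c_0$. It is therefore at least $c_0/2$ with probability at least $c_0/2$, and in that case $s\ge c_0k\rho^2$.

Choose $k=\lceil n/(c_0\rho^2)\rceil$, which is at most $C(1+t^2n)$. Since $\rho\le\sqrt n$, (21) gives the lower bound in (1). This completes the proof of (1) and (2).

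### 4.4. Decay rate and entropy mismatch

Fix $t>0$, and write $h=\sigma_+-\sigma_-$ and $v=|\Lambda_N|$. Let $W$ be a web of the free network on $\Lambda_N$, with weight $\mathrm{wt}(W)$. In a larger wired network, the events $W\subset F$ are disjoint for distinct $W$. As in (7),
$$P^{\rm w}_L(W\subset F)=\mathrm{wt}(W)\,\frac{\det\Delta^\omega_{\Lambda_L\setminus\Lambda_N}}{\det\Delta^\omega_{\Lambda_L\setminus o}}\ge\frac{\mathrm{wt}(W)}{\det\Delta^\omega_{\Lambda_N\setminus o}},\tag{22}$$
where the last step is Fischer's determinant inequality.

Apart from $O(N)$ rows and columns, the last matrix is the truncation of a translation invariant operator whose symbol is the bracket in the definition of $\sigma_+$. Its eigenvalues are at most $12$, and their empirical distribution converges to that of the symbol. Its determinant is thus at most $e^{(\sigma_++o(1))v}$.

The total weight of the spanning trees of $\Lambda_N$ is $e^{(\sigma_-+o(1))v}$ [15]. Using only these in (22) would bound the rate by $h$. We do better by making small holes.

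Fix at least $\delta v$ triangles, for an absolute constant $\delta>0$, at distance at least $5$ from each other, from $o$ and from the boundary. Choose $k=\lfloor\varepsilon v\rfloor$ of them, and choose a spanning tree. Modify the tree as follows:

1. Delete its edges that touch the chosen triangles.
2. Insert the three sides of each chosen triangle.
3. Reconnect the other vertices into one tree, using edges of the 9-cycles that surround the chosen triangles.

The last step is possible because any path through a chosen triangle can be rerouted along its 9-cycle. Each chosen triangle is frustrated, so the result is a web $W$ whose tree has $v-3k$ vertices.

The web $W$ determines the chosen triangles, and agrees with the original tree outside a bounded neighborhood of them. Hence it has at most $C^k$ preimages, and its weight is at least $t^{Ck}$ times that of each. Summing (22) gives, for a constant $K$ depending only on $t$,
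$$\mathbb P(s\ge v-3k)\ge\binom{\lceil\delta v\rceil}{k}K^{-k}e^{-(h+o(1))v}.$$
Consecutive values of $v$ have ratio tending to one, and $\mathbb P(s\ge n)$ decreases with $n$. The left side of (4) is therefore at most
$$\frac{h-\varepsilon\ln\big(\delta/(K\varepsilon)\big)}{1-3\varepsilon}.$$
This is strictly less than $h$ for small $\varepsilon$, which proves (4).

## 5. Discussion

The square and triangular lattices are governed by the same quantity, the mass $\mu(T)$ of frustrated loops that meet the accessible tree. Loops winding around the vacancy give the power law. Loops with a diagonal step cost a constant for each length $1/t$ that the tree extends, which gives the exponential cutoff. For the diffusion dynamics of Ref. [1], the mean number of visited sites accordingly saturates, for $t>0$, at a value of order $t^{-7/4}$.

The entropy mismatch is the cost per site of a compact domain, and (4) shows that a domain with holes is cheaper. On the triangular lattice the known entropies [4, 16] give $h\approx1.714-1.615=0.099$. The rate $0.064$ measured in [3] is consistent with (4). As $t\to0$ the two quantities differ even in order of magnitude: the region $t\ll|(k,l)|\ll1$ of the integrals makes $h$ of order $t^2\ln(1/t)$, while (1) gives a rate of order $t^2$.

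Our bounds concern the tail of the size distribution, and do not give pointwise asymptotics for $p(s)$. They also leave open the exact decay rate, and the existence of a scaling function of $t^2n$. For $t>0$ we have used grids of side $4L+3$, for which the boundary imposes no extra parity constraint on the web. We have not treated the periodic grids simulated in [3].

## Appendix A. Heat trace bounds

We use the notation of Sect. 3.2 and prove that
$$\operatorname{tr}e^{-u\Delta^\omega}+\operatorname{tr}e^{-u\Delta_{V\setminus\gamma}}\le Ce^{-cu/L^2}\qquad(u\ge L^2),\tag{A.1}$$
$$J(u)\le Ce^{-cu/L^2}\qquad(u\ge L^2),\tag{A.2}$$
$$J(u)\le1\qquad(u>0).\tag{A.3}$$

By the path expansion, both traces in (A.1) are at most $\operatorname{tr}e^{-u\Delta}$. Removing the diagonals can only lower the eigenvalues of $\Delta$, which then become
$$4-2\cos\frac{\pi a}{2L+1}-2\cos\frac{\pi b}{2L+1},\qquad0\le a,b\le2L.$$
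So both traces are at most $C$ at $u=L^2$. It remains to show that both matrices have smallest eigenvalue at least $c/L^2$.

Each ring $k\ge1$ is a frustrated cycle of $8k$ axis edges. By telescoping and the Cauchy–Schwarz inequality, the sum of $f^2$ over this ring is at most $Ck^2$ times the contribution of its edges to $\mathcal E^\omega(f)$. Together with $f(o)^2\le\mathcal E^\omega(f)$, this gives $\sum_Vf^2\le CL^2\mathcal E^\omega(f)$.

If instead $f$ vanishes on $\gamma$, it has a zero on every ring $k\le r$. The same telescoping gives $\sum_{\Lambda_r}f^2\le CL^2\mathcal E(f)$. Let $\bar f$ be the mean of $f$ over $V$. The Poincaré inequality $\sum_V(f-\bar f)^2\le CL^2\mathcal E(f)$, together with $|\Lambda_r|\ge c|V|$, extends the bound from $\Lambda_r$ to $V$. This proves (A.1).

The bound (A.2) follows from $J(u)\le\operatorname{tr}e^{-u\Delta^\square_{\Lambda_r}}$ and the explicit Dirichlet eigenvalues of a square.

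For (A.3), note that each coordinate of a loop winding about $z$ must take the value $0$. The two coordinates are independent copies of a continuous-time walk $Y$ on $\mathbb Z$. By the reflection principle,
$$\sum_{a\in\mathbb Z}P_a\big(Y_u=a,\ Y\text{ visits }0\text{ by time }u\big)=\sum_{a\in\mathbb Z}P_0(Y_u=-2a)\le1.$$
Squaring gives (A.3).
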